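\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bij}{\operatorname{Bij}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title[The bijective pigeonhole principle]{The Degree of the Bijective Pigeonhole Principle in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

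\begin{abstract}
The existence of a bijection between $m$ pigeons and $n<m$ holes can be written as an inconsistent system of polynomial equations. We show that over a field of characteristic $p$ the least degree of a polynomial calculus refutation of this system is exactly $\min\{q,\lceil n/2\rceil+1\}$, where $q$ is the largest power of $p$ dividing $m-n$. In particular, the Nullstellensatz degree is exactly $q$ once $n\geq 2q-3$. This closes the gap between $2^{\ell}$ and $q=p^{\ell}$ left by Beame and Riis. The proof regards pigeons and holes as two modules for a single truncated Schur algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a field of characteristic $p>0$ and let $m>n\geq1$ be integers. The \emph{bijective} (or onto functional) \emph{pigeonhole principle} says that there is no bijection from $[m]=\{1,\dots,m\}$ to $[n]$. Equivalently, the following polynomials in the variables $x_{ij}$, $i\in[m]$, $j\in[n]$, have no common zero:
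\begin{gather}
x_{ij}^2-x_{ij},\qquad x_{ij}x_{ij'}\quad(j\neq j'),\qquad x_{ij}x_{i'j}\quad(i\neq i'),\label{E:quadratic}\\
P_i=1-\sum_{j}x_{ij},\qquad H_j=1-\sum_{i}x_{ij}.\label{E:linear}
\end{gather}
We call this system $\Bij^m_n$. A basic problem of proof complexity is to find the degree needed to refute it in the Nullstellensatz system \cite{BIKPP} and in the stronger polynomial calculus \cite{CEI}.

If the polynomials $H_j$ are left out, then Razborov \cite{Raz} showed that the polynomial calculus needs degree $\lceil n/2\rceil+1$ over any field. Impagliazzo, Pudl\'ak and Sgall \cite{IPS} simplified his proof and found a matching upper bound in large characteristic. With the $H_j$ present the problem becomes arithmetic. Summing \eqref{E:linear} gives $\sum_iP_i-\sum_jH_j=m-n$, which is a refutation of degree one unless $p$ divides $m-n$ (cf.\ \cite{Riis}). Throughout the paper we write
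\[
q=p^{\ell}=\text{the largest power of $p$ which divides $m-n$}.
\]
Counting sets of $q$ pigeons, rather than single pigeons, gives a refutation of degree $q$. In the other direction, Beame and Riis \cite{BR} proved a Nullstellensatz lower bound of order $2^{\ell}$ when $m-n=p^{\ell}$ and $n$ is at least of order $(p+2)^{\ell}$. They used it to separate counting principles in bounded depth Frege systems. For odd $p$ their bound is only a fractional power of $q$, and it does not apply to the polynomial calculus. See \cite{MN} for a discussion of the various pigeonhole principles in that system.

\subsection{}
Periodicity modulo powers of $p$ is also familiar in the representation theory of the symmetric groups. Deligne \cite{Del} interpolated the categories of representations of $S_N$ in the parameter $N$, and Harman \cite{Har} showed that in characteristic $p$ the interpolation depends on $N$ as a $p$-adic integer. His argument rests on the fact that maps between permutation modules compose according to integer-valued polynomials in $N$. Related comparisons of Schur algebras of different degrees are due to Martin and Woodcock \cite{MW} and to Henke and Koenig \cite{HK}. Very recently Day and Kujawa \cite{DK} studied interpolating Schur algebras in characteristic zero, and Ganapathy, Harman and Snowden \cite{GHS} constructed a highest weight category of polynomial functors of $p$-adic degree.

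Modular representations of $S_N$ were brought into proof complexity by Ajtai \cite{Ajt}, who proved that the solvability of symmetric linear systems is eventually periodic. Kraj\'\i\v{c}ek \cite{Kra} developed this method into degree lower bounds for uniform families of polynomials.

\subsection{}
The main result of this paper (Corollary~\ref{C:degree}) is that, for all $p$, $m$ and $n$, the least degree of a polynomial calculus refutation of $\Bij^m_n$ is
\[
\min\{\,q,\ \lceil n/2\rceil+1\,\}.
\]
Thus the polynomials $H_j$ never help except through the counting argument. It follows that the Nullstellensatz degree is exactly $q$ whenever $n\geq 2q-3$. Compared with \cite{BR}, this raises $2^{\ell}$ to the optimal $p^{\ell}$, makes the required number of holes linear in $p^{\ell}$, and passes to the stronger proof system.

We also describe what can be derived below this degree. There the polynomial calculus derives nothing beyond the Nullstellensatz consequences of the same degree, and we compute the codimension of the space of these consequences (Theorem~\ref{T:main}).

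\subsection{}
We prove the lower bound by extending \emph{designs}, the linear functionals which annihilate all consequences of a given degree $d$. When $d<q$, the periodicity used by Harman lets one truncated Schur algebra act both on colorings of the pigeons and on colorings of the holes. We show that designs are precisely the homomorphisms between these two modules. When $n\geq2d-1$, the hole module has a filtration by standard modules and the pigeon module has a filtration by costandard modules. The obstruction to extending a design therefore vanishes.

In Section~\ref{S:size} we deduce a lower bound on the number of monomials in a refutation.

\subsection{}
One question is left open. When $n<2q-3$ we show only that the Nullstellensatz degree lies between $\lceil n/2\rceil+1$ and $\min\{q,n+1\}$. By Section~\ref{S:easy} it can exceed the polynomial calculus degree in this range, and it would be interesting to know its exact value.

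\section{Refutations and Designs}\label{S:designs}

In this section we fix our conventions, translate the lower bound into linear algebra, and prove the upper bounds. The use of designs is standard; see \cite{Buss,BR}.

\subsection{The Two Proof Systems}
Let $R=F[x_{ij}]$ and let $R_d$ be the space of polynomials of degree at most $d$. We call the polynomials \eqref{E:quadratic} and \eqref{E:linear} \emph{axioms}. Let $N_d\subseteq R_d$ be the span of the products $gf$ such that $f$ is an axiom and $\deg(gf)\leq d$. Note that $N_0=0$. The \emph{Nullstellensatz degree} of $\Bij^m_n$ is the least $d$ with $1\in N_d$.

A \emph{polynomial calculus derivation} is a sequence of polynomials, called lines. Each line is an axiom, a linear combination of earlier lines, or the product of an earlier line with a variable. The degree of a derivation is the largest degree of a line. A \emph{refutation} is a derivation of $1$, and the \emph{polynomial calculus degree} is the least degree of a refutation. Every element of $N_d$ is derivable in degree at most $d$, so the polynomial calculus degree is at most the Nullstellensatz degree.

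\subsection{Matchings}\label{SS:matchings}
A \emph{matching} is a set $M\subseteq[m]\times[n]$ which is the graph of a bijection from a set $\dom M$ of pigeons to a set $\im M$ of holes. Put $x_M=\prod_{(i,j)\in M}x_{ij}$, and write $M+ij$ for $M\cup\{(i,j)\}$.

The \emph{normal form} $f\mapsto\overline f$ is the linear map which sends a monomial to $x_M$ if the variables occurring in it are indexed by a matching $M$, and to zero otherwise. It kills all multiples of the axioms \eqref{E:quadratic}. The normal form of $fg$ depends only on $\overline f$ and $\overline g$, and
\begin{equation}\label{E:nf}
f-\overline f\in N_d\qquad\text{for all }f\in R_d.
\end{equation}

To \emph{restrict} by a matching $\rho$ is to set $x_{ij}=1$ for $(i,j)\in\rho$ and to set to zero every other variable with $i\in\dom\rho$ or $j\in\im\rho$. This sends each axiom to zero or to an axiom of $\Bij^{m-|\rho|}_{n-|\rho|}$, and it does not change $q$.

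\subsection{Designs}

\begin{definition}
A \emph{$d$-design} is an $F$-valued function $D$ on the matchings of size at most $d$ such that, whenever $|M|<d$,
\begin{align}
D(M)&=\sum_{j\notin\im M}D(M+ij)\quad\text{for each }i\notin\dom M,\label{E:pigeon}\\
D(M)&=\sum_{i\notin\dom M}D(M+ij)\quad\text{for each }j\notin\im M.\label{E:hole}
\end{align}
We do not require $D(\varnothing)=1$, so the $d$-designs form a vector space, $\Des_d$.
\end{definition}

The normal form of $x_MP_i$ is zero if $i\in\dom M$ and is $x_M-\sum_{j\notin\im M}x_{M+ij}$ otherwise. The same holds for $x_MH_j$ with pigeons and holes interchanged. Hence evaluation on the monomials $x_M$ gives an isomorphism
\begin{equation}\label{E:dual}
(R_d/N_d)^*\cong\Des_d,
\end{equation}
which is compatible with lowering $d$.

Let $D\in\Des_d$ and let $K$ be a matching. Suppose $I\supseteq\dom K$ is a set of at most $d$ pigeons and $J\supseteq\im K$ is a set of at most $d$ holes. Applying \eqref{E:pigeon} one pigeon at a time, and \eqref{E:hole} one hole at a time, gives respectively
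\begin{equation}\label{E:marginal}
D(K)=\sum_{\substack{M\supseteq K\\ \dom M=I}}D(M)
\qquad\text{and}\qquad
D(K)=\sum_{\substack{M\supseteq K\\ \im M=J}}D(M).
\end{equation}

\begin{lemma}\label{L:criterion}
Suppose that the restriction map $\Des_k\to\Des_{k-1}$ is surjective for $1\leq k\leq d$. Then:
\begin{enumerate}
\item $N_k\cap R_{k-1}=N_{k-1}$ for $1\leq k\leq d$;
\item $1\notin N_d$;
\item a polynomial is derivable in degree at most $d$ if and only if it lies in $N_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:dual} the map $R_{k-1}/N_{k-1}\to R_k/N_k$ is injective, which is (1). If $1\in N_d$, then repeated use of (1) gives $1\in N_0=0$. This proves (2). For (3) it suffices to check that $x_{ij}f\in N_d$ whenever $f\in N_d$ and $\deg(x_{ij}f)\leq d$. Such an $f$ lies in $N_{d-1}$ by (1), and $x_{ij}N_{d-1}\subseteq N_d$.
\end{proof}

\subsection{Upper Bounds}
Write $m-n=uq$, so that $u\neq0$ in $F$. For $0\leq c\leq n$ we have $(1+z)^{m-c}=(1+z)^{n-c}(1+z^q)^u$ in $F[z]$. Comparing coefficients shows that, in $F$,
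\begin{equation}\label{E:binomial}
\binom{m-c}{k}=\binom{n-c}{k}\quad(0\leq k<q),
\qquad\qquad \binom mq-\binom nq=u.
\end{equation}

\begin{proposition}\label{P:upper}
The Nullstellensatz degree of $\Bij^m_n$ is at most $\min\{q,n+1\}$. Its polynomial calculus degree is at most $\lceil n/2\rceil+1$.
\end{proposition}

\begin{proof}
By \eqref{E:dual}, $1\in N_d$ if and only if $D(\varnothing)=0$ for every $d$-design $D$. Let $D$ be a $q$-design. Take $K=\varnothing$ in \eqref{E:marginal} and sum over all $I$, and over all $J$, of size $q$. This gives
\[
\binom mqD(\varnothing)=\sum_{|M|=q}D(M)=\binom nqD(\varnothing),
\]
so $D(\varnothing)=0$ by \eqref{E:binomial}. If $D$ is an $(n+1)$-design, then \eqref{E:marginal} with $|I|=n+1$ expresses $D(\varnothing)$ as an empty sum. This proves the first statement.

For the second, put $a=\lceil n/2\rceil$ and $y_i=\sum_{j\leq a}x_{ij}$. Let $\Omega\subseteq\{0,1\}^m$ be the set of vectors with at most $a$ ones. Each function $\Omega\to F$ is given by a unique multilinear polynomial in $z_1,\dots,z_m$ of degree at most $a$. Hence the polynomials of degree at most $a+1$ which vanish on $\Omega$ are spanned by the multiples of the $z_i^2-z_i$ of degree at most $a+1$ and the squarefree monomials of degree $a+1$. After the substitution $z_i\mapsto y_i$ all of these have normal form zero, and so lie in $N_{a+1}$.

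Consequently, for $w\in F[z_1,\dots,z_m]$ of degree at most $a+1$, whether $w(y)$ is derivable in degree $a+1$ depends only on the function $w|_\Omega$. Let $\mathfrak a$ be the space of functions for which it is derivable. A function in $\mathfrak a$ has a representative $w$ of degree at most $a$, and then $y_iw(y)$ is derivable in degree $a+1$. Thus $\mathfrak a$ is an ideal in the ring of functions on $\Omega$.

Let $I$ be a set of $n-a+1\leq a+1$ pigeons. Since $1-y_i=P_i+\sum_{j>a}x_{ij}$, the product $\prod_{i\in I}(1-y_i)$ is congruent modulo $N_{a+1}$ to $\prod_{i\in I}\sum_{j>a}x_{ij}$, whose normal form is zero. So $\prod_{i\in I}(1-z_i)\in\mathfrak a$. Every point of $\Omega$ has at least $m-a\geq n-a+1$ zero coordinates, so these products have no common zero on $\Omega$. Therefore $1\in\mathfrak a$.
\end{proof}

\section{Schur Algebras}\label{S:schur}

Let $E$ be an $F$-vector space with a chosen basis of size $r$, and let $\bS=\End_{S_N}(E^{\otimes N})$ be the Schur algebra. For a composition $\alpha$ of $N$ with $r$ nonnegative parts, let $1_\alpha\in\bS$ be the projection onto the $\alpha$ weight space. For a partition $\lambda$ of $N$ with at most $r$ parts, let $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ be the Weyl module, the dual Weyl module and the simple module of highest weight $\lambda$. We write $\rhd$ for strict dominance and $f^\lambda$ for the number of standard tableaux of shape $\lambda$.

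The following classical facts hold over every field, and they are the only results we use without proof. Our references are \cite{Green} and \cite{Don}; for (4) see \cite[Appendix, A2--A3]{Don}.

\begin{theorem}\label{T:schur}
With the notation above, the following hold.
\begin{enumerate}
\item The dimension of $1_\alpha\Delta(\lambda)$ is the number of semistandard tableaux of shape $\lambda$ and content $\alpha$. There is a homomorphism $\Delta(\lambda)\to\nabla(\lambda)$ with image $L(\lambda)$, and $1_\lambda L(\lambda)\neq0$.
\item $\Delta(\lambda)\cong\bS1_\lambda\big/\sum_{\nu\rhd\lambda}\bS1_\nu\bS1_\lambda$, where $\nu$ runs over partitions.
\item $E^{\otimes N}$ has a filtration by Weyl modules and a filtration by dual Weyl modules. In each of them $\lambda$ occurs $f^\lambda$ times.
\item Let $e\in\bS$ be an idempotent such that $\pi=\{\lambda\mid eL(\lambda)\neq0\}$ is upward closed under dominance. Then $e\Delta(\lambda)=e\nabla(\lambda)=0$ for $\lambda\notin\pi$. The algebra $e\bS e$ is quasi-hereditary with standard modules $e\Delta(\lambda)$ and costandard modules $e\nabla(\lambda)$, $\lambda\in\pi$. In particular, for $\lambda,\nu\in\pi$,
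\[
\dim\Hom_{e\bS e}(e\Delta(\lambda),e\nabla(\nu))=\delta_{\lambda\nu},\qquad
\Ext^1_{e\bS e}(e\Delta(\lambda),e\nabla(\nu))=0.
\]
\end{enumerate}
\end{theorem}

Part (2) restates the fact that the projective module $\bS1_\lambda$ has a Weyl filtration with $\Delta(\lambda)$ at the top and all other factors of the form $\Delta(\nu)$, $\nu\rhd\lambda$.

\section{Designs of degree less than $p$}\label{S:easy}

Before treating the general case we look at $q=p$, where a design can be written down by hand.

\subsection{The Uniform Design}

\begin{proposition}
If $q=p$, then the Nullstellensatz degree of $\Bij^m_n$ is $\min\{p,n+1\}$.
\end{proposition}

\begin{proof}
Put $d=\min\{p-1,n\}$. By Proposition~\ref{P:upper} it is enough to show that $1\notin N_d$, and after restricting by a matching we may assume that $n=d$. Set $D(M)=(d-|M|)!/d!$. The sum in \eqref{E:pigeon} has $d-|M|$ equal terms. The sum in \eqref{E:hole} has $m-|M|$ equal terms, and $m\equiv d\pmod p$. Thus $D$ is a $d$-design with $D(\varnothing)=1$.
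\end{proof}

\subsection{The Failure of Symmetry}
This construction cannot reach degree $p$. If $D$ is a $p$-design which takes the same value $v$ on all matchings of size $p$, then \eqref{E:marginal} gives $D(\varnothing)=n(n-1)\cdots(n-p+1)v=0$. So when $q>p$ the designs we need cannot be invariant under $S_m\times S_n$. We will obtain them by studying the whole space $\Des_d$.

\section{Designs of degree less than $q$}\label{S:general}

Throughout this section, until Corollary~\ref{C:degree}, we fix an integer $d$ with
\begin{equation}\label{E:range}
1\leq d<q\qquad\text{and}\qquad 2d-1\leq n.
\end{equation}
Note that $n\geq d$ and $m\geq n+q\geq2d$. The letter $N$ stands for either $m$ or $n$.

\subsection{Notation}
Let $E$ have a basis indexed by $\{0,1,\dots,d\}$ and put $\bS_N=\End_{S_N}(E^{\otimes N})$. The standard basis of $E^{\otimes N}$ consists of the \emph{colorings} $f:[N]\to\{0,\dots,d\}$. We write $\langle f,v\rangle$ for the coefficient of $f$ in a vector $v$. The \emph{support} of $f$ is $\supp f=\{i\mid f(i)\neq0\}$, and the \emph{level} of $f$ is the size of its support. The \emph{type} of $f$ is $a=(a_1,\dots,a_d)$, where $a_r=|f^{-1}(r)|$. For $|a|=\sum_ra_r\leq d$ we put $a[N]=(N-|a|,a_1,\dots,a_d)$ and abbreviate $1_{a[N]}$ to $1_a$. Set
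\[
e_k=\sum_{|a|\leq k}1_a\quad(0\leq k\leq d),\qquad A_N=e_d\bS_Ne_d,\qquad V_N=e_dE^{\otimes N}.
\]
Thus $V_N$ is spanned by the colorings of level at most $d$, and $A_N=\End_{S_N}(V_N)$.

By Theorem~\ref{T:schur}(1), $\lambda$ is a weight of $L(\lambda)$ and no weight of $L(\lambda)$ has an entry larger than $\lambda_1$. Hence $e_kL(\lambda)\neq0$ if and only if $\lambda_1\geq N-k$. This condition is upward closed, so Theorem~\ref{T:schur}(4) applies to each $e_k$.

Let $\Pi_N$ be the set of partitions $\mu$ with $|\mu|\leq d$ for which $\mu[N]$ is a partition. Then $\Pi_m$ contains all partitions of size at most $d$, so $\Pi_n\subseteq\Pi_m$. For $\mu\in\Pi_N$ write
\[
\Delta_N(\mu)=e_d\Delta(\mu[N]),\qquad \nabla_N(\mu)=e_d\nabla(\mu[N]).
\]

\subsection{Comparing the Two Algebras}
The \emph{table} $\tau(f,g)$ of two colorings of the same set is the array of numbers
\[
|f^{-1}(r)\cap g^{-1}(s)|,\qquad 0\leq r,s\leq d,\quad(r,s)\neq(0,0).
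\]
The sum $|C|$ of the entries of $C=\tau(f,g)$ is $|\supp f\cup\supp g|$. Let $\Theta$ be the set of tables of pairs of colorings of level at most $d$ of arbitrary finite sets. Then $|C|\leq2d$ for all $C\in\Theta$. For $C\in\Theta$ define $\xi^N_C\in A_N$ by
\[
\xi_C^N(g)=\sum_{\tau(f,g)=C}f.
\]
Tables classify the $S_N$-orbits on pairs of colorings. So the $\xi^N_C$ with $|C|\leq N$ form a basis of $A_N$, and the remaining ones are zero. The idempotent $1_a$ is $\xi^N_C$ for the diagonal table with entries $a_1,\dots,a_d$.

The next lemma is the periodicity of \cite{Har} (see also \cite[Proposition 2.2]{GHS}). We repeat the argument because we need the exact period, and because for $n=2d-1$ the map is not injective.

\begin{lemma}\label{L:phi}
The linear map $\varphi:A_m\to A_n$ given by $\xi^m_C\mapsto\xi^n_C$ is a surjective homomorphism of algebras, and $\varphi(1_a)=1_a$ whenever $|a|\leq d$.
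\end{lemma}

\begin{proof}
As $m\geq2d$, the $\xi^m_C$ with $C\in\Theta$ form a basis of $A_m$. So $\varphi$ is well defined, and only multiplicativity needs proof. Let $B,B',C\in\Theta$ with $|C|\leq N$, and choose colorings $f,h$ of $[N]$ with $\tau(f,h)=C$. The coefficient of $\xi^N_C$ in $\xi^N_B\xi^N_{B'}$ is the number of colorings $g$ with $\tau(f,g)=B$ and $\tau(g,h)=B'$.

Let $U=\supp f\cup\supp h$. Up to isomorphism, the set $U$ with its two colorings depends only on $C$. The two conditions on $g$ involve only $g|_U$ and the numbers $k_s=|g^{-1}(s)\setminus U|$, $1\leq s\leq d$, and they force $k=\sum_sk_s\leq d$. The number of colorings with given $g|_U$ and given $k_1,\dots,k_d$ is
\[
\binom{N-|C|}{k}\frac{k!}{k_1!\cdots k_d!}.
\]
Hence the coefficient is $\sum_{k=0}^d\gamma_k\binom{N-|C|}{k}$, with integers $\gamma_k$ which depend only on $B$, $B'$ and $C$. If $|C|\leq n$, then by \eqref{E:binomial} and $d<q$ this is the same element of $F$ for $N=m$ and for $N=n$. If $|C|>n$, then $\xi^n_C=0$. Therefore $\varphi(\xi^m_B\xi^m_{B'})=\xi^n_B\xi^n_{B'}$.
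\end{proof}

From now on we write $A=A_m$, regard every $A_n$-module as an $A$-module through $\varphi$, and drop the superscript from $\xi^N_C$.

\begin{lemma}\label{L:weyl}
For every $\mu\in\Pi_n$ the $A$-modules $\Delta_n(\mu)$ and $\Delta_m(\mu)$ are isomorphic.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{E:kostka}
\dim1_a\Delta_n(\mu)=\dim1_a\Delta_m(\mu)\qquad\text{whenever }|a|\leq d.
\end{equation}
The dimension of $1_a\Delta_N(\mu)$ counts the semistandard tableaux of shape $\mu[N]$ with $N-|a|$ entries equal to $0$ and $a_r$ entries equal to $r$. The zeros must fill the beginning of the first row, so there are no such tableaux if $|a|<|\mu|$. If $|a|\geq|\mu|$, then we claim that $N-|a|\geq\mu_1$. For $|a|=|\mu|$ this says that $\mu\in\Pi_N$. For $|a|>|\mu|$ it follows from \eqref{E:range}, since
\[
\mu_1\leq|\mu|\leq d-1\leq N-d\leq N-|a|.
\]
So every box of the second row lies below a zero. A tableau is then the same as a weakly increasing word of length $|a|-|\mu|$ together with a semistandard tableau of shape $\mu$, both in the letters $1,\dots,d$ and of total content $a$. This description does not involve $N$, which proves \eqref{E:kostka}.

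A partition of $m$ which dominates $\mu[m]$ has the form $\nu[m]$ with $|\nu|\leq|\mu|\leq d$. Applying $e_d$ to Theorem~\ref{T:schur}(2) therefore gives
\begin{equation}\label{E:presentation}
\Delta_m(\mu)\cong A1_\mu\Big/\sum_{\nu[m]\rhd\mu[m]}A1_\nu A1_\mu.
\end{equation}
In the same way $\Delta_n(\mu)$ is generated over $A_n$ by a vector $v=1_\mu v$. As $\varphi$ is surjective, so is the map $A1_\mu\to\Delta_n(\mu)$ given by $x\mapsto\varphi(x)v$. If $\nu[m]\rhd\mu[m]$, then $1_\nu\Delta_m(\mu)=0$, and hence $1_\nu\Delta_n(\mu)=0$ by \eqref{E:kostka}. By \eqref{E:presentation} we obtain a surjection $\Delta_m(\mu)\to\Delta_n(\mu)$. The two modules have the same dimension by \eqref{E:kostka}.
\end{proof}

\subsection{Designs as Homomorphisms}
Let $g$ be a coloring of the holes and $M$ a matching with $\im M=\supp g$. Let $gM$ be the coloring of the pigeons which gives $i$ the color $g(j)$ if $(i,j)\in M$, and the color $0$ if $i\notin\dom M$. In the same way, a coloring $f$ of the pigeons and a matching with $\dom M=\supp f$ determine a coloring $fM^{-1}$ of the holes. For $0\leq k\leq d$ and $D\in\Des_k$ define
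\[
T_D:e_kV_n\to e_kV_m,\qquad T_D(g)=\sum_{\im M=\supp g}D(M)\,gM.
\]

\begin{proposition}\label{P:hom}
For $0\leq k\leq d$ the map $D\mapsto T_D$ is an isomorphism
\[
\Des_k\cong\Hom_{e_kAe_k}(e_kV_n,e_kV_m).
\]
These isomorphisms commute with restriction from $k$ to $k-1$.
\end{proposition}

\begin{proof}
The last statement is clear from the formula. The algebra $e_kAe_k$ is spanned by the $\xi_C$ for which $C$ is the table of two colorings of level at most $k$. To see that $T_D$ commutes with such a $\xi_C$, let $f$ and $g$ be colorings of level at most $k$ of the pigeons and of the holes, with supports $I$ and $J$. Then
\begin{equation}\label{E:twosums}
\langle f,\xi_CT_Dg\rangle=\sum_{\substack{\im M=J\\ \tau(f,gM)=C}}D(M),
\qquad
\langle f,T_D\xi_Cg\rangle=\sum_{\substack{\dom M=I\\ \tau(fM^{-1},g)=C}}D(M).
\end{equation}
For $r,s\geq1$, the $(r,s)$ entry of either $\tau(f,gM)$ or $\tau(fM^{-1},g)$ is the number of $(i,j)\in M$ with $f(i)=r$ and $g(j)=s$. The other entries are determined by these and by the types of $f$ and $g$. So the two tables are given by one and the same function of $M\cap(I\times J)$. To prove that the sums in \eqref{E:twosums} agree, it is therefore enough to show that
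\[
\sum_{\substack{\im M=J\\ M\cap(I\times J)=K}}D(M)=\sum_{\substack{\dom M=I\\ M\cap(I\times J)=K}}D(M)
\]
for every matching $K\subseteq I\times J$. If either side is summed over all matchings $K$ with $K_0\subseteq K\subseteq I\times J$, the result is $D(K_0)$ by \eqref{E:marginal}. Downward induction on $|K|$ now gives the equality. Thus $T_D$ is a homomorphism.

Conversely, let $T:e_kV_n\to e_kV_m$ be a homomorphism. It commutes with the idempotents $1_a$, so it preserves types. Given a matching $M=\{(i_1,j_1),\dots,(i_t,j_t)\}$ with $t\leq k$, let $f$ and $g$ be the colorings of type $(1^t)$ with $f(i_r)=g(j_r)=r$, and put
\[
D(M)=\langle f,Tg\rangle.
\]
On colorings of type $(1^t)$, a permutation of the colors $1,\dots,t$ is an operator $\xi_C$, with the same $C$ for pigeons and holes. So $D(M)$ does not depend on the numbering of $M$.

Suppose $t<k$. Let $\partial$ be the operator from type $(1^{t+1})$ to type $(1^t)$ which replaces the color $t+1$ by $0$, and let $\partial^*$ be its transpose. These are also operators $\xi_C$ with $C$ independent of $N$. Let $f'$ be obtained from $f$ by giving a pigeon $i\notin\dom M$ the color $t+1$. Then $\langle f',\partial^*Tg\rangle=\langle f',T\partial^*g\rangle$ is equation \eqref{E:pigeon}. Let $g'$ be obtained from $g$ by giving a hole $j\notin\im M$ the color $t+1$. Then $\langle f,T\partial g'\rangle=\langle f,\partial Tg'\rangle$ is equation \eqref{E:hole}. So $D$ is a $k$-design.

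This construction recovers $D$ from $T_D$. It remains to see that $T=T_D$ when $D$ is constructed from $T$. The two maps agree on colorings of type $(1^t)$. Every coloring of level $t$ is obtained from one of these by relabeling colors along a function $\{1,\dots,t\}\to\{1,\dots,d\}$, and such a relabeling is once more an operator $\xi_C$. Hence the two homomorphisms agree everywhere.
\end{proof}

\subsection{Extending Designs}
We need one general consequence of Theorem~\ref{T:schur}(4). It is well known (cf.\ \cite[Appendix, A3]{Don}), and we include the short proof.

\begin{lemma}\label{L:surjective}
Let $X$ be an $A$-module with a finite filtration by modules $\Delta_m(\mu)$, and let $Y$ be an $A$-module with a finite filtration by modules $\nabla_m(\nu)$. Put $e=e_{d-1}$. Then the restriction map
\[
\Hom_A(X,Y)\to\Hom_{eAe}(eX,eY)
\]
is surjective.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{T:schur}(4) to the idempotents $e_d$ and $e_{d-1}$ of $\bS_m$. The vanishing of $\Ext^1$ shows that source and target are exact in each variable on short exact sequences of modules filtered as in the statement. By the snake lemma and induction on the lengths of the filtrations, we may assume $X=\Delta_m(\mu)$ and $Y=\nabla_m(\nu)$. The target is then zero unless $\mu=\nu$ and $|\mu|\leq d-1$, in which case it is one dimensional. In that case the homomorphism $X\to Y$ with image $e_dL(\mu[m])$ has nonzero restriction, because $eL(\mu[m])\neq0$.
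\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{T:main}
Suppose $1\leq d<q$ and $2d-1\leq n$. Then every $(d-1)$-design for $\Bij^m_n$ extends to a $d$-design. The polynomials derivable in degree at most $d$ are exactly the elements of $N_d$, the polynomial $1$ is not among them, and
\[
\dim R_d/N_d=\sum_{\mu\in\Pi_n}f^{\mu[n]}f^{\mu[m]}.
\]
\end{theorem}

\begin{proof}
By parts (3) and (4) of Theorem~\ref{T:schur}, the $A$-module $V_m$ has a filtration in which $\nabla_m(\mu)$ occurs $f^{\mu[m]}$ times for each $\mu\in\Pi_m$. Likewise, the $A_n$-module $V_n$ has a filtration in which $\Delta_n(\mu)$ occurs $f^{\mu[n]}$ times for each $\mu\in\Pi_n$. By Lemma~\ref{L:weyl} the latter is a filtration of the $A$-module $V_n$ by the modules $\Delta_m(\mu)$.

So Lemma~\ref{L:surjective} applies with $X=V_n$ and $Y=V_m$. By Proposition~\ref{P:hom} it says that $\Des_d\to\Des_{d-1}$ is surjective. The hypotheses remain true when $d$ is replaced by any $k$ with $1\leq k\leq d$, so Lemma~\ref{L:criterion} gives the statements about derivable polynomials. Finally, $\dim R_d/N_d=\dim\Hom_A(V_n,V_m)$ by \eqref{E:dual} and Proposition~\ref{P:hom}. Computing this dimension from the two filtrations by means of Theorem~\ref{T:schur}(4) gives the formula.
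\end{proof}

\begin{corollary}\label{C:degree}
Let $F$ have characteristic $p>0$, let $m>n\geq1$, and let $q$ be the largest power of $p$ dividing $m-n$. Then the polynomial calculus degree of $\Bij^m_n$ over $F$ is
\[
\min\{q,\lceil n/2\rceil+1\}.
\]
If $n\geq2q-3$, then the Nullstellensatz degree is $q$.
\end{corollary}

\begin{proof}
The upper bounds are in Proposition~\ref{P:upper}. Put $d=\min\{q-1,\lceil n/2\rceil\}$. If $d=0$, then there is no refutation of degree $d$, since all axioms have positive degree. Otherwise $d$ satisfies \eqref{E:range}, and there is no refutation of degree at most $d$ by Theorem~\ref{T:main}. If $n\geq2q-3$, then $\lceil n/2\rceil+1\geq q$. So the polynomial calculus degree is $q$, and the Nullstellensatz degree is at least as large.
\end{proof}

\begin{remark}
Given $m$ and $n$, choose $m'\geq m$ so that $m'-n$ is divisible by a power of $p$ larger than $n$. The axioms of $\Bij^m_n$ other than the $H_j$ are among the axioms of $\Bij^{m'}_n$. Hence Corollary~\ref{C:degree} contains Razborov's lower bound \cite{Raz} in positive characteristic.
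\end{remark}

\section{The Size of Refutations}\label{S:size}

We finish by converting Theorem~\ref{T:main} into a bound on size, using a standard random restriction argument. The \emph{size} of a polynomial calculus refutation is the number of distinct monomials in the variables $x_{ij}$ which occur in its lines.

\begin{theorem}\label{T:size}
If $1\leq k<q$ and $2k\leq n$, then every polynomial calculus refutation of $\Bij^m_n$ has size at least $\frac13\left(\frac{n}{2k}\right)^k$.
\end{theorem}

\begin{proof}
Restrict the refutation by a matching $\rho$ of size $n-2k$. The result is a refutation of $\Bij^{m-n+2k}_{2k}$, and Theorem~\ref{T:main} applies to this system for all $d\leq k$. We claim that the normal form of some restricted line has degree at least $k$. Suppose not. We show by induction that the normal form of each restricted line lies in the space $N_{k-1}$ of the smaller system. The normal form of an axiom lies in $N_1\subseteq N_k$. If $\overline f\in N_{k-1}$, then the normal form of $x_{ij}f$ lies in $N_k$ by \eqref{E:nf}. In both cases Lemma~\ref{L:criterion}(1) puts the normal form in $N_{k-1}$. Linear combinations preserve $N_{k-1}$. Hence $1\in N_{k-1}$, a contradiction.

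Call a pair $(i,j)$ \emph{free} if $i\notin\dom\rho$ and $j\notin\im\rho$. By the claim, for every $\rho$ the original refutation has a monomial whose variables are indexed by a set $M$ with the following property: $M$ is a matching, at least $k$ of its pairs are free, and all its other pairs lie in $\rho$.

Now fix $M$ and choose $\rho$ uniformly at random. A given set of $t\geq k$ holes avoids $\im\rho$ with probability at most $(2k/n)^t\leq(2k/n)^k$. Given $\im\rho$, a given set of $s$ pairs lies in $\rho$ with probability at most $1/\big(m(m-1)\cdots(m-s+1)\big)$. Since $|M|\leq m$, the probability that $M$ has the property is at most
\[
\Big(\frac{2k}{n}\Big)^k\sum_{s=0}^{|M|}\frac{\binom{|M|}{s}}{m(m-1)\cdots(m-s+1)}
\leq\Big(\frac{2k}{n}\Big)^k\sum_{s\geq0}\frac1{s!}<3\Big(\frac{2k}{n}\Big)^k.
\]
The sum of these probabilities over the monomials of the refutation is at least one, which gives the result.
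\end{proof}

\begin{remark}
A refutation of degree $q$ has size at most $(mn+1)^q$. Suppose $m$ is bounded by a polynomial in $n$ and $2\leq q\leq n^{1-\varepsilon}$ for a fixed $\varepsilon>0$. Then Theorem~\ref{T:size} with $k=q-1$ shows that the least size of a refutation is $n^{\Theta(q)}$. If instead $q>n/6$, then taking $k=\lfloor n/6\rfloor$ shows that the size is $2^{\Omega(n)}$, however large $m$ is.
\end{remark}

\end{document}
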